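\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.6in}
\begin{center}
{\LARGE \bf Strong $CP$ and Kaon Constraints\\[6pt]
in the $S_3$ Model of Quarks\\}
\end{center}
\vspace{0.6in}
\begin{abstract}
In the $S_3$ model of quarks as updated by Ma and Meli\'c, two approximate
residual symmetries account for the small quark mixing and for the standard
properties of the Higgs boson. We show that if $CP$ is broken only softly, the
same symmetries also protect the strong $CP$ phase, with no new field. One soft
phase becomes the phase of the quark mixing matrix, while $\bar\theta$ vanishes
at tree level and at one loop. Each higher-order term contains either a product
of Yukawa couplings of order $10^{-12}$ or one quartic coupling whose smallness
is radiatively stable. We also show, with or without the $CP$ assumption, that
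the flavor-changing Higgs doublet is bounded by top-quark loops in the kaon and
charm systems. The lower limit on its mass rises from about 1 TeV to 56 TeV, or
to 11 TeV if tree and loop amplitudes are allowed to cancel. The branching
fraction of $B_s \to \tau^+\mu^-$ is then below $10^{-12}$ instead of $10^{-7}$.
In its place the model predicts correlated shifts in $K \to \pi\nu\bar\nu$ and
in the phase of $D^0-\bar D^0$ mixing.
\end{abstract}

\newpage

\section{Introduction}

The Higgs boson found in 2012~\cite{higgs} still behaves as the Standard Model
(SM) requires, and no other scalar has been established. A renormalizable flavor
model with several Higgs doublets has to explain this. It also has to face the
limit $|\bar\theta| \lesssim 10^{-10}$ from the neutron electric dipole
moment~\cite{nedm}, because the mass matrices which give the large phase of
$V_{CKM}$ enter $\bar\theta$ as well.

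The $S_3$ model of Chen, Frigerio, and Ma~\cite{cfm04} has three Higgs doublets,
whose collider signatures were studied in Ref.~\cite{blp}. Ma and
Meli\'c~\cite{mm13} showed that two approximate $Z_2$ symmetries make $V_{CKM}$
nearly diagonal and the lightest scalar nearly standard. From tree-level
contributions to the $B_s$ and $K$ mass differences, they found that the second
doublet may be as light as about 1 TeV and that the third must obey
$v_3m_3 > 6\times10^4$ GeV$^2$. They predicted a branching fraction of up to
$10^{-7}$ for $B_s \to \tau^+\mu^-$. We know of no stronger published bounds on
this model, and of no study of its $\bar\theta$. For a different $S_3$
assignment, a numerical fit gives a limit of about 17 TeV~\cite{bwx}.

The idea of cancelling the phases of the up and down determinants in a
multi-Higgs theory is due to Georgi~\cite{georgi}. It was applied to three
doublets by Glashow~\cite{glashow} and made systematic by Hall, Manzari, and
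Noether~\cite{hmn}. These authors argue that their two-doublet models have no new
radiative corrections to $\bar\theta$, but find one-loop corrections with three
doublets. They obtain about $10^{-10}$ in their main example, for suitably small
free parameters, and estimate $10^{-8}$ for Glashow's model. In the two-doublet
model of Ref.~\cite{fmp}, each row of a mass matrix comes from one doublet, as it
does here, and $\bar\theta$ appears at one loop. These examples have between 10
and 18 Yukawa couplings. A supersymmetric model with flavon fields, in which a
relative phase of the $1-2$ rotations is the source of $CP$ violation, is given in
Ref.~\cite{ahms}.

In this paper we strengthen the results of Ref.~\cite{mm13} in two ways. First,
we show that the $S_3$ model, with its eight Yukawa couplings, realizes Georgi's
mechanism and that its residual symmetries remove the one-loop correction. We
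prove a selection rule for $\bar\theta$ which holds to all orders. Second, we
obtain bounds on the second doublet which are stronger by one to two orders of
magnitude. Here we use two known ideas: the sensitivity of kaons to a top--charm
Higgs coupling~\cite{hk}, and the complementarity of $K$ and $D$
mixing~\cite{bgnp}. They give absolute mass limits in this model because $S_3$
fixes the size, sign, and phase of every relevant amplitude.

Sec.~2 defines the model. Sec.~3 gives $V_{CKM}$ and the tree-level $\bar\theta$,
and Sec.~4 the masses and couplings of the heavy doublets. In Sec.~5 we prove the
selection rule, in Sec.~6 we derive the mass bounds, and in Sec.~7 we list the
predictions. Sec.~8 is a summary.

\section{The $S_3$ Model}

The fields and symmetries are those of Ref.~\cite{mm13}. We write them with
right-handed singlets and with doublets $\Phi_a = (\phi_a^+,\phi_a^0)$. The group
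$S_3$ is generated by
\begin{eqnarray}
Z_3: && (\Phi_1,Q_3) \to \omega\,(\Phi_1,Q_3), \quad
(\Phi_2,Q_2) \to \omega^2(\Phi_2,Q_2), \\
Z_2: && \Phi_1 \leftrightarrow \Phi_2, \quad Q_2 \leftrightarrow Q_3, \quad
(t_R,b_R) \to -(t_R,b_R),
\end{eqnarray}
where $\omega = e^{2\pi i/3}$. Under a further $Z_2'$, only $\Phi_3$ and $Q_1$ are
odd. The Yukawa interactions are
\begin{eqnarray}
-{\cal L}_Y &=& (\bar Q_1\Phi_3,\ \bar Q_2\Phi_2,\ \bar Q_3\Phi_1)\,G_d\,
(d_R,s_R,b_R)^T \nonumber\\
&+& (\bar Q_1\tilde\Phi_3,\ \bar Q_2\tilde\Phi_1,\ \bar Q_3\tilde\Phi_2)\,G_u\,
(u_R,c_R,t_R)^T + h.c.,
\label{yuk}
\end{eqnarray}
with $\tilde\Phi = i\sigma_2\Phi^*$ and
\begin{equation}
G_q = \begin{pmatrix} g_3^q & g_4^q & 0 \\ 0 & g_1^q & -g_2^q \\
0 & g_1^q & g_2^q \end{pmatrix}.
\end{equation}
The zeros in the first column are a choice of basis for the two identical
right-handed singlets. The potential is
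$V = \sum_{ab}\Phi_a^\dagger m^2_{ab}\Phi_b + V_4$, where
\begin{equation}
m^2 = \begin{pmatrix} \mu_1^2+\mu_3^2 & -\mu_2^2 & \mu_4^{2*} \\
-\mu_2^2 & \mu_1^2-\mu_3^2 & \mu_4^{2*} \\
\mu_4^2 & \mu_4^2 & m_3^2 \end{pmatrix}, \qquad \mu_2^2 > 0,
\label{soft}
\end{equation}
and
\begin{eqnarray}
V_4 &=& \tfrac12\lambda_1(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2)^2
+ \tfrac12\lambda_2(\Phi_1^\dagger\Phi_1-\Phi_2^\dagger\Phi_2)^2
+ \lambda_3|\Phi_1^\dagger\Phi_2|^2 \nonumber\\
&+& \tfrac12\lambda_4(\Phi_3^\dagger\Phi_3)^2
+ \lambda_5(\Phi_3^\dagger\Phi_3)(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2)
\nonumber\\
&+& \lambda_6(|\Phi_3^\dagger\Phi_1|^2+|\Phi_3^\dagger\Phi_2|^2)
+ [\lambda_7(\Phi_3^\dagger\Phi_1)(\Phi_3^\dagger\Phi_2)+h.c.].
\end{eqnarray}

The form of Eq.~(\ref{soft}) is preserved by renormalization, because the
counterterms are linear in $m^2$. For $\mu_3^2=0$ it is the most general Hermitian
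matrix which respects $Z_2$. The $\mu_3^2$ term is the only bilinear which is odd
under $Z_2$ and invariant under $Z_3$, so it generates only itself. Hence the only
rephasing-invariant phase of $m^2$ is absent at every scale:
\begin{equation}
\Delta \equiv {\rm Im}(m^2_{12}m^2_{23}m^2_{31}) = 0.
\label{Delta}
\end{equation}

For the discussion of $\bar\theta$ we assume that the terms of dimension four
conserve $CP$. Then $g_i^q$ and $\lambda_7$ are real, and the only complex
parameter is
\begin{equation}
\mu_4^2 = -|\mu_4^2|\,e^{-i\delta/2}.
\end{equation}
In the basis where all $g_i^q>0$, $CP$ allows $\theta_{QCD}=0$ or $\pi$. As in
other solutions based on $CP$, we take it to be zero.

\section{The Quark Mixing Matrix and $\bar\theta$}

With $v_a = \langle\phi_a^0\rangle$, the mass matrices are
\begin{equation}
{\cal M}_d = {\rm diag}(v_3,v_2,v_1)\,G_d, \qquad
{\cal M}_u = {\rm diag}(v_3^*,v_1^*,v_2^*)\,G_u.
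\end{equation}
Therefore
\begin{equation}
\det({\cal M}_u{\cal M}_d) = 4\,|v_1v_2v_3|^2\,
g_1^ug_2^ug_3^u\,g_1^dg_2^dg_3^d > 0,
\label{det}
\end{equation}
and $\bar\theta=0$ at tree level for any complex $v_a$.

The phase $\delta$ is nevertheless physical. Make the redefinition
\begin{equation}
\Phi_3 \to e^{-i\delta/2}\Phi_3, \qquad Q_1 \to e^{-i\delta/2}Q_1, \qquad
u_R \to e^{-i\delta}u_R.
\label{rephase}
\end{equation}
It has no color anomaly, since $Q_1$ contains two flavors. It makes $m^2$ real,
and its only other effect is
\begin{equation}
g_4^u \to g_4^u\,e^{i\delta}, \qquad \lambda_7 \to \lambda_7\,e^{i\delta}.
\label{moved}
\end{equation}
We use this basis from now on. When two doublets are heavy, $(v_1,v_2,v_3)$ lies
along the lowest eigenvector of $m^2$. Its components are positive, because all
off-diagonal entries of $m^2$ are now negative. If $CP$ is not imposed, the mass
matrices take the same form after anomalous rephasings of the quarks. Our results
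on flavor thus apply to the model of Ref.~\cite{mm13} as it stands.

Let $w^2 = v_1^2+v_2^2$, $v^2 = w^2+v_3^2 = (174~{\rm GeV})^2$, and
\begin{equation}
c_h = 2v_1v_2/w^2, \qquad s_h = (v_1^2-v_2^2)/w^2.
\end{equation}
In the space of $(Q_1,Q_2,Q_3)$ define $e_1=(1,0,0)$ and
\begin{equation}
\begin{array}{ll}
e_s = (0,v_1,v_2)/w, \qquad & e_b = (0,-v_2,v_1)/w, \\[3pt]
e_c = (0,v_2,v_1)/w, & e_t = (0,-v_1,v_2)/w.
\end{array}
\end{equation}
In the bases $(e_1,e_s,e_b)$ and $(e_1,e_c,e_t)$ respectively,
\begin{equation}
{\cal M}_d = \begin{pmatrix} g_3^dv_3 & g_4^dv_3 & 0 \\ 0 & g_1^dwc_h & 0 \\
0 & g_1^dws_h & g_2^dw \end{pmatrix}, \quad
{\cal M}_u = \begin{pmatrix} g_3^uv_3 & g_4^uv_3e^{i\delta} & 0 \\
0 & g_1^uwc_h & 0 \\ 0 & -g_1^uws_h & g_2^uw \end{pmatrix}.
\label{mass}
\end{equation}
Up to angles of order $s_hm_s^2/m_b^2$ and $s_hm_c^2/m_t^2$, the left-handed mass
eigenstates are $|b\rangle=e_b$, $|t\rangle=e_t$, and
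\begin{equation}
\begin{array}{ll}
|d\rangle = c_de_1-s_de_s, & |s\rangle = s_de_1+c_de_s, \\[3pt]
|u\rangle = c_ue_1-s_ue^{-i\delta}e_c, \qquad &
|c\rangle = s_ue^{i\delta}e_1+c_ue_c,
\end{array}
\label{states}
\end{equation}
where $s_q,c_q$ are the sine and cosine of the $1-2$ angle in each sector. Since
$e_c\cdot e_s=e_t\cdot e_b=c_h$ and $e_c\cdot e_b=-e_t\cdot e_s=s_h$,
\begin{equation}
V_{CKM} = \begin{pmatrix}
c_uc_d+c_hs_us_de^{i\delta} & c_us_d-c_hs_uc_de^{i\delta} & -s_hs_ue^{i\delta}\\
s_uc_de^{-i\delta}-c_hc_us_d & s_us_de^{-i\delta}+c_hc_uc_d & s_hc_u \\
s_hs_d & -s_hc_d & c_h \end{pmatrix}.
\end{equation}
Apart from the signs of $u$ and $d$, this is the matrix of Ref.~\cite{mm13}, which
is of the Fritzsch--Xing form~\cite{fx}. Its phase is now fixed by that of
$\mu_4^2$. The values~\cite{pdg} $|V_{us}|=0.22501$, $|V_{ub}|=0.003732$,
$|V_{cb}|=0.04183$, $|V_{td}|=0.00858$, $|V_{ts}|=0.04111$, and
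$J=3.12\times10^{-5}$ give
\begin{equation}
s_h = 0.0420, \quad s_uc_u = 0.0885, \quad s_dc_d = 0.200, \quad
\delta \simeq 93^\circ.
\end{equation}

\section{The Heavy Higgs Sector}

The light doublet is $H=\sum_av_a\Phi_a/v$. The two orthogonal ones are
\begin{equation}
H_A = \frac{v_2\Phi_1-v_1\Phi_2}{w}, \qquad
H_B = \frac{w}{v}\,\Phi_3-\frac{v_3}{v}\,\frac{v_1\Phi_1+v_2\Phi_2}{w}.
\end{equation}
The doublet $H_A$ contains the states $H^\pm,H^0,A$ of Ref.~\cite{mm13}. As in
that paper we take $v_3\ll v$, with $v_3=10$ GeV as a reference value, and heavy
masses above 1 TeV. Neglecting terms of order $\lambda v^2$, the vector
$(v_1,v_2,v_3)$ is annihilated by $m^2$. Then
\begin{eqnarray}
\sum_{ab}\Phi_a^\dagger m^2_{ab}\Phi_b &=& -\sum_{a<b}m^2_{ab}\,v_av_b
\left|\frac{\Phi_a}{v_a}-\frac{\Phi_b}{v_b}\right|^2 \nonumber\\
&=& M_A^2|H_A|^2+M_B^2|H_B+\zeta H_A|^2,
\end{eqnarray}
where
\begin{equation}
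M_A^2 = \frac{w^2}{v_1v_2}\left[\mu_2^2+\frac{|\mu_4^2|v_3}{v_1+v_2}\right],
\qquad M_B^2 = \frac{|\mu_4^2|(v_1+v_2)v^2}{v_3w^2} \simeq m_3^2.
\end{equation}
The mixing parameter $\zeta=(v_3/v)(v_1-v_2)/(v_1+v_2)\simeq0.02\,v_3/v$ is very
small, so $M_{A,B}$ are the physical masses.

Each row of ${\cal M}_q$ comes from one doublet. The Yukawa matrices of $H_{A,B}$
are therefore $D^q_{A,B}{\cal M}_q$, where in the original basis
\begin{eqnarray}
&& wD_A^d = {\rm diag}\left(0,-\frac{v_1}{v_2},\frac{v_2}{v_1}\right), \qquad
wD_A^u = {\rm diag}\left(0,\frac{v_2}{v_1},-\frac{v_1}{v_2}\right), \\
&& D_B^d = D_B^u = \frac{v}{wv_3}\,e_1e_1^T-\frac{v_3}{wv}\,{\bf 1}.
\label{DB}
\end{eqnarray}
On $(e_s,e_b)$ and $(e_c,e_t)$ respectively,
\begin{equation}
wD_A^d = \begin{pmatrix} -2s_h/c_h & 1 \\ 1 & 0 \end{pmatrix}, \qquad
wD_A^u = \begin{pmatrix} -2s_h/c_h & -1 \\ -1 & 0 \end{pmatrix}.
\label{DA}
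\end{equation}
Thus $H_A$ couples $t_R$ to the doublet $e_c$ with the full strength $m_t/w$. This
doublet has the down-type components
\begin{equation}
\langle e_c|d\rangle = -\frac{c_h}{s_h}V_{td}, \qquad
\langle e_c|s\rangle = -\frac{c_h}{s_h}V_{ts}, \qquad
\langle e_c|b\rangle = \frac{s_h}{c_h}V_{tb}.
\label{cot}
\end{equation}
In $s\to d$ transitions, $H_A^\pm$ acts like the charged scalar of an ordinary
two-doublet model with $\cot\beta=c_h/s_h\simeq24$. In $b\to s$ and $b\to d$
transitions this large factor cancels.

\section{Radiative Corrections to $\bar\theta$}

Below the heavy masses the theory is the SM, whose own contribution to
$\bar\theta$ is negligible~\cite{eg}. As in Ref.~\cite{hmn}, we consider the
threshold correction at leading power in $v^2/M_{A,B}^2$. Define
\begin{equation}
\kappa_q = g_1^qg_4^q, \qquad K = \kappa_u\kappa_d.
\end{equation}
We show that to all orders of perturbation theory
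\begin{equation}
\bar\theta = K\,F_1+\lambda_7\,F_2,
\label{rule}
\end{equation}
where $F_{1,2}$ contain no inverse power of a Yukawa coupling or of $v_3/v$, and
begin at two loops or later. The proof has four steps.

(i) The matching is done in the unbroken phase, where the quarks are massless and
the gauge vertices are flavor blind. A right-handed quark line between two Yukawa
vertices then gives an element of $S_q=G_qG_q^\dagger$. The external right-handed
line gives one factor of $G_q$. The corrected Yukawa vertex of the light doublet,
including its mixing with the heavy ones, is therefore $B_qG_q$, where $B_q$ is a
power series in the elements of $S_{u,d}$ and the other couplings. At tree level,
with $n_a=v_a/v$,
\begin{equation}
B_d = N_d = {\rm diag}(n_3,n_2,n_1), \qquad
B_u = N_u = {\rm diag}(n_3^*,n_1^*,n_2^*).
\end{equation}
The quark wave-function factors are Hermitian and positive, and $\det G_q>0$.
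Hence the Yukawa matrices contribute
\begin{equation}
\bar\theta = \sum_{q=u,d}{\rm Im}\,{\rm Tr}\ln(N_q^{-1}B_q).
\label{trlog}
\end{equation}
The factor $G_q$ has dropped out, so this is again a power series in $S_{u,d}$.
The same is true of any direct threshold correction to $\theta_{QCD}$, which comes
from closed quark loops. We include it in $\bar\theta$ in what follows.

(ii) The only small denominator in Eq.~(\ref{trlog}) is $n_3$, which divides the
first row of $B_q$. By $Z_2'$ this row is odd in $\mu_4^2$, so it vanishes with
$n_3$ at fixed heavy masses. The ratio is regular.

(iii) The matrix $S_q$ has four independent elements:
\begin{equation}
S_{11} = g_3^2+g_4^2, \quad S_{22}=S_{33} = g_1^2+g_2^2, \quad
S_{23} = g_1^2-g_2^2,
\end{equation}
and $S_{12}=S_{13}$, which equals $\kappa_d$ or $\kappa_ue^{i\delta}$. Set
$\lambda_7=0$. If also $g_4^u=0$, then Eq.~(\ref{moved}) shows that the whole
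Lagrangian is real with $\theta_{QCD}=0$. So $CP$ is exact and $\bar\theta=0$. If
instead $g_4^d=0$, multiply $Q_1$, $u_R$, and $d_R$ by $e^{i\delta}$. This rotation
is vectorlike and moves the phase from $g_4^u$ to $g_4^d$, so $CP$ is again exact.
The part of the series without $\lambda_7$ thus vanishes both for $\kappa_u=0$ and
for $\kappa_d=0$. It is therefore divisible by $K$.

(iv) A factor $K$ needs four Yukawa vertices besides the tree-level one, and hence
at least two loops. There is no cubic scalar vertex in the unbroken phase, so at
one loop $\lambda_7$ enters only the scalar self-energy. This changes the direction
$n_a$ of the light doublet, which has no effect on $\bar\theta$ by Eq.~(\ref{det}).
This completes the proof.

Step (iii) requires that $m^2$ can be made real, which is Eq.~(\ref{Delta}). To see
what the residual symmetry achieves, take for a moment a general Hermitian $m^2$
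with null vector $n$. Let $Y_q^a$ be the Yukawa matrix of $\Phi_a$, and
$Y_q=N_qG_q$. The one-loop vertex correction is~\cite{hmn}, up to an overall sign,
\begin{equation}
\delta Y_d = \frac{1}{16\pi^2}\sum_{ab}Y_u^aY_u^\dagger Y_d^b\,L_{ba}, \qquad
L = \ell_0{\bf 1}+\ell_1nn^\dagger+\frac{\ln(M_B^2/M_A^2)}{M_B^2-M_A^2}\,m^2.
\end{equation}
Here $L$ is the logarithm of the scalar mass matrix, and the real constants
$\ell_{0,1}$ contain the renormalization scale and the light mass. With
$z=n_1^*L_{12}n_2$,
\begin{equation}
{\rm Im}\,{\rm Tr}(\delta Y_dY_d^{-1}) = \frac{(S_u)_{22}}{16\pi^2}
\left(\frac{1}{|n_1|^2}-\frac{1}{|n_2|^2}\right){\rm Im}\,z.
\end{equation}
The constants $\ell_{0,1}$ do not contribute to ${\rm Im}\,z$. The adjugate of
$m^2$ is $M_A^2M_B^2\,nn^\dagger$, and its $(2,1)$ element gives
${\rm Im}(n_1^*m^2_{12}n_2)=\Delta/M_A^2M_B^2$. The term from $\delta Y_u$ is
smaller by $m_b^2/m_t^2$. With $y_t=m_t/v$ we find
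\begin{equation}
|\bar\theta|_{\rm 1\,loop} \simeq \frac{y_t^2s_h}{4\pi^2}\,
\frac{|\Delta|}{M_A^2M_B^2}\,\frac{\ln(M_B^2/M_A^2)}{M_B^2-M_A^2}.
\end{equation}
For $M_A\simeq M_B$ and a maximal phase, this is
$y_t^2s_hn_3^2/16\pi^2\simeq5\times10^{-7}$ at $v_3=10$ GeV. Generic soft terms
would thus be excluded, whereas those of Eq.~(\ref{soft}) give zero.

We now estimate what remains. From Eq.~(\ref{mass}),
$\kappa_dv_3wc_h\simeq s_dc_dm_s^2$ and $\kappa_uv_3wc_h\simeq s_uc_um_c^2$. Using
$y_s=2.42\times10^{-4}$ and $y_c=2.80\times10^{-3}$ at 10 TeV~\cite{ahs},
\begin{equation}
K \simeq s_uc_us_dc_d\,y_c^2y_s^2\,\frac{v^2}{v_3^2}
= 2.5\times10^{-12}\left(\frac{10~{\rm GeV}}{v_3}\right)^2.
\end{equation}
We have not calculated $F_{1,2}$. Power counting gives $F_{1,2}\lesssim
(16\pi^2)^{-2}$, up to numerical factors and logarithms, so that
\begin{equation}
|\bar\theta| \lesssim 10^{-16}\left(\frac{10~{\rm GeV}}{v_3}\right)^2
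+4\times10^{-5}\,|\lambda_7|.
\end{equation}
On this estimate, the term tied to the phase of $V_{CKM}$ is six orders of
magnitude below the limit, and $|\lambda_7|\lesssim10^{-6}$ is sufficient.

Such a value of $\lambda_7$ is an assumption, but it is radiatively stable. For
$\lambda_7=g_4^u=0$, Eq.~(\ref{rephase}) with an arbitrary angle is a $U(1)$
symmetry of all terms of dimension four, and it forbids $\lambda_7$. Combined with
the rotation of step (iii), it is also a symmetry for $\lambda_7=g_4^d=0$. The
additive renormalization of $\lambda_7$ is therefore proportional to $K$. No such
condition is needed on $\lambda_{1},\dots,\lambda_6$.

Charged leptons with real couplings of the same form as the down quarks do not
change the proof, because their first doublet may be rephased along with $\Phi_3$.
We have not included the sector which generates neutrino masses. Any further soft
phases there would need a separate analysis.

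\section{Constraints on $H_A$ and $H_B$}

In this section $CP$ is not imposed, and we set $w=v$ in the amplitudes. All
numbers follow from the formulas and inputs shown.

Consider first $K\to\pi\nu\bar\nu$, which has no tree-level scalar contribution. In
a two-doublet model, the $Z$ penguin with $H^\pm$ and $t$ adds
$(x_t/8)\cot^2\beta\,f(m_{H^\pm}^2/m_t^2)$ to the SM function $X$, where
$x_t=m_t^2/m_W^2$~\cite{bkls}. By Eq.~(\ref{cot}),
\begin{equation}
\Delta X = \frac{x_t}{8}\,\frac{c_h^2}{s_h^2}\,
f\!\left(\frac{M_A^2}{m_t^2}\right), \qquad
f(r) = \frac{r\ln r}{(r-1)^2}-\frac{1}{r-1} > 0.
\label{DX}
\end{equation}
No choice of scalar potential can cancel this term. The reason is that $t_R$
couples only to $Q_{2,3}$, so it reaches $d_L$ and $s_L$ only through $e_s$. Each
charged mass eigenstate then contributes a positive multiple of $V_{ts}^*V_{td}$.

The standard formula, with the inputs collected in Ref.~\cite{hk} and the
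$V_{CKM}$ of Sec.~3, is
\begin{equation}
BR(K^+\to\pi^+\nu\bar\nu) = 5.16\times10^{-11}
\left[(0.247X)^2+(0.560X+0.394)^2\right],
\label{BRK}
\end{equation}
where $X=1.462+\Delta X$. The measured value
$(9.6^{+1.9}_{-1.8})\times10^{-11}$~\cite{na62} gives $\Delta X<0.6$ at $2\sigma$.
We use $x_t=4.1$ at the weak scale and $m_t=136$ GeV at the heavy scale in the
argument of $f$. Then $\Delta X=290f$ and
\begin{equation}
M_A > 8~{\rm TeV}.
\label{b1}
\end{equation}
Using the smaller top mass in $x_t$ as well would give 6.5 TeV. In either case the
splittings within $H_A$ are negligible.

Consider next $K^0-\bar K^0$ mixing, with the operators
\begin{equation}
{\cal O}_1 = (\bar d_L\gamma^\mu s_L)^2, \qquad
{\cal O}_4 = (\bar d_Ls_R)(\bar d_Rs_L),
\end{equation}
and $D^0-\bar D^0$ mixing, with $(d,s)\to(u,c)$. The box with two $H_A$ and two
$t_R$ lines gives
\begin{equation}
{\cal H}_{\rm box} = \frac{y_t^4}{8}\int\frac{d^4k_E}{(2\pi)^4}\,
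\frac{(\bar Q_c\gamma^\mu Q_c)^2}{k_E^2(k_E^2+M_A^2)^2}
= \frac{y_t^4}{128\pi^2M_A^2}\,(\bar Q_c\gamma^\mu Q_c)^2,
\end{equation}
where $Q_c=e_c\cdot Q$. This is the large-mass limit of the known charged-Higgs
box~\cite{bkls}. A complex neutral scalar of mass $M$ and Yukawa matrix $y$ gives
$-y_{ds}y_{sd}^*{\cal O}_4/M^2$ at tree level. From Eqs.~(\ref{states}) and
(\ref{DB}), with $c_h^4\simeq1$, we obtain
\begin{eqnarray}
{\cal H}_K &=& \xi_K^2\left[\frac{y_t^4}{128\pi^2M_A^2}\,{\cal O}_1
-\frac{m_dm_s}{v_3^2M_B^2}\,{\cal O}_4\right], \label{HK}\\
{\cal H}_D &=& \xi_D^2\left[\frac{y_t^4}{128\pi^2M_A^2}\,{\cal O}_1
-\frac{m_um_c}{v_3^2M_B^2}\,{\cal O}_4\right], \label{HD}
\end{eqnarray}
where
\begin{equation}
\xi_K = s_dc_d = -\frac{V_{td}^*V_{ts}}{s_h^2}, \qquad
\xi_D = s_uc_ue^{i\delta} = -\frac{V_{ub}V_{cb}^*}{s_h^2}.
\end{equation}
The second term of Eq.~(\ref{HK}) is the one used in Ref.~\cite{mm13} for
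$\Delta M_K$.

Three kinds of terms have been dropped. Boxes with only one $H_A$ are of relative
order $s_h^2\ln(M_A^2/m_t^2)$, which is a few percent. Tree-level $H_A$ exchange is
suppressed by $s_h^2$ and two light masses, see Eq.~(\ref{DA}), and is about
$10^{-5}$ of the box. The splitting within $H_B$ gives operators such as
$(\bar u_Lc_R)^2$. Their coefficients relative to that of ${\cal O}_4$ are at most
about $(m_c/m_u)|\lambda_7|v^2/2M_B^2$, which is $0.08|\lambda_7|$ at
$M_B=10$ TeV. The other quartic couplings enter with $v_3^2$ in place of $v^2$. We
assume this ratio is small, as it certainly is for the $\lambda_7$ of Sec.~5.
Eq.~(\ref{b1}) does not depend on this assumption.

Both amplitudes violate $CP$ by a known amount. The physical phase $\varphi_K$ is
that of $\xi_K$ relative to $V_{ud}^*V_{us}$, and $\varphi_D$ is that of $\xi_D$
relative to $V_{us}V_{cs}^*$. Hence
\begin{equation}
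|\sin\varphi_K| = \frac{J}{|V_{td}V_{ts}V_{ud}V_{us}|} = 0.403, \quad
|\sin\varphi_D| = \frac{J}{|V_{ub}V_{cb}V_{us}V_{cs}|} = 0.912.
\end{equation}
The factors $a_P=|\xi_P^2\sin2\varphi_P|$ are then $a_K=0.0295$ and $a_D=0.00585$.
The lattice matrix elements at 3 GeV, in GeV$^4$, are~\cite{abbk}
\begin{equation}
\begin{array}{ll}
\langle{\cal O}_1\rangle_K = 0.002156(34), \qquad &
\langle{\cal O}_4\rangle_K = 0.0930(30), \\[3pt]
\langle{\cal O}_1\rangle_D = 0.0806(56), &
\langle{\cal O}_4\rangle_D = 0.2745(140).
\end{array}
\end{equation}
At leading order in QCD, ${\cal O}_4$ times two quark masses does not run, so we
use $m_dm_s=3.4\times10^{-4}$ GeV$^2$ at 3 GeV. The coefficient of ${\cal O}_1$ is
multiplied by $\eta_1$, the product of
$[\alpha_s(\mu_{\rm high})/\alpha_s(\mu_{\rm low})]^{6/(33-2n_f)}$ over the
intervals between thresholds. We take $(y_t,\eta_1)=(0.78,0.71)$ near 10 TeV and
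$(0.72,0.69)$ near 60 TeV. Define
\begin{equation}
C_A = \frac{\eta_1y_t^4}{128\pi^2M_A^2}, \qquad
C_B = \frac{m_dm_s}{v_3^2M_B^2}\,
\frac{\langle{\cal O}_4\rangle_K}{\langle{\cal O}_1\rangle_K}
= \frac{0.0147~{\rm GeV}^2}{v_3^2M_B^2}.
\end{equation}
The new contributions to the mixing amplitudes are then
\begin{equation}
|{\rm Im}M_{12}^K| = \frac{a_K\langle{\cal O}_1\rangle_K}{2m_K}\,|C_A-C_B|, \quad
|{\rm Im}M_{12}^D| = \frac{a_D\langle{\cal O}_1\rangle_D}{2m_D}\,|C_A-\rho C_B|.
\label{IM}
\end{equation}
With $m_u/m_d=0.465(24)$ and $m_c/m_s=11.77$~\cite{flag},
\begin{equation}
\rho = \frac{m_um_c}{m_dm_s}\,
\frac{\langle{\cal O}_4\rangle_D/\langle{\cal O}_1\rangle_D}
{\langle{\cal O}_4\rangle_K/\langle{\cal O}_1\rangle_K} = 0.43\pm0.05.
\end{equation}
Since $\rho\neq1$, the tree and box terms cannot cancel in both systems.

The measured $|\epsilon_K|=2.228\times10^{-3}$~\cite{pdg} agrees with the SM value
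$(2.16\pm0.18)\times10^{-3}$~\cite{bgs}. We allow the new term,
$0.94\,|{\rm Im}M_{12}^K|/\sqrt2\Delta M_K$, to be 25\% of the measurement. This
means $|{\rm Im}M_{12}^K|<2.9\times10^{-18}$ GeV. For charm,
$x_{12}=(0.401\pm0.043)\%$~\cite{betti} gives a total
$|M_{12}^D|=3.2\times10^{-15}$ GeV, whose phase is
$\phi_2^M=4^{+11}_{-10}$ mrad~\cite{lhcb}. We allow a new phase of 35 mrad. This
covers the $2\sigma$ range, the error on $x_{12}$, and a SM phase of a few
mrad~\cite{betti}. Eq.~(\ref{IM}) then gives
\begin{equation}
|C_A-C_B| < 4.6\times10^{-14}~{\rm GeV}^{-2}, \quad
|C_A-\rho C_B| < 8.9\times10^{-13}~{\rm GeV}^{-2}.
\label{strips}
\end{equation}

If each term must satisfy the first inequality by itself, then
\begin{equation}
M_A > 56~{\rm TeV}, \qquad v_3M_B > 5.6\times10^5~{\rm GeV}^2.
\label{b2}
\end{equation}
To allow for any cancellation between them, we use
\begin{eqnarray}
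(1-\rho)C_A &=& (C_A-\rho C_B)-\rho(C_A-C_B), \label{id}\\
(1-\rho)C_B &=& (C_A-\rho C_B)-(C_A-C_B).
\end{eqnarray}
The triangle inequality gives $C_A<1.6\times10^{-12}$ GeV$^{-2}$ and
$C_B<1.7\times10^{-12}$ GeV$^{-2}$, so that
\begin{equation}
M_A > 11~{\rm TeV}, \qquad v_3M_B > 9\times10^4~{\rm GeV}^2.
\label{b3}
\end{equation}
Reaching these values requires $C_A=C_B$ to within 3\%. We estimate an uncertainty
of about 15\% in these mass limits from the inputs and the neglected higher orders.
They are necessary conditions, and other observables such as $\epsilon'/\epsilon$
may narrow the range between Eqs.~(\ref{b3}) and (\ref{b2}).

\section{Specific Predictions}

With the $\mu-\tau$ couplings of Ref.~\cite{mm13}, the exchange of $H_A^0$ gives
\begin{equation}
{\cal L}_{\rm eff} = \frac{m_bm_\tau}{v^2M_A^2}\,
(\bar s_Lb_R)(\bar\tau_R\mu_L)+h.c.
\end{equation}
We have omitted cosines of the $1-2$ angles, which only lower the rate. The
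hadronic matrix element has magnitude $f_{B_s}m_{B_s}^2/2m_b$, and the sum over
lepton spins gives $m_{B_s}^2-m_\tau^2$. For $f_{B_s}=230$ MeV and
$\tau_{B_s}=1.52$ ps,
\begin{eqnarray}
BR(B_s\to\tau^+\mu^-) &=&
\frac{\tau_{B_s}f_{B_s}^2m_{B_s}^5m_\tau^2}{64\pi v^4M_A^4}
\left(1-\frac{m_\tau^2}{m_{B_s}^2}\right)^2 \nonumber\\
&=& 7.4\times10^{-9}\left(\frac{1~{\rm TeV}}{M_A}\right)^4.
\end{eqnarray}
This is at most $5\times10^{-13}$ by Eq.~(\ref{b3}), and $8\times10^{-16}$ by
Eq.~(\ref{b2}). The expression in Ref.~\cite{mm13} is about nine times larger at
equal masses, which would not change the conclusion. An observation of this decay
in any planned experiment would exclude the model.

The effects which survive depend on the single parameter $M_A$. By Eq.~(\ref{DX}),
both $K\to\pi\nu\bar\nu$ rates can only increase. The $K_L$ rate scales as $X^2$,
and the $K^+$ rate follows Eq.~(\ref{BRK}). For $M_A>11$ TeV we have
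$0<\Delta X<0.35$, and
\begin{equation}
1 < \frac{BR(K^+\to\pi^+\nu\bar\nu)}{BR_{SM}} \lesssim 1.4, \qquad
1 < \frac{BR(K_L\to\pi^0\nu\bar\nu)}{BR_{SM}} \lesssim 1.5.
\end{equation}
By Eq.~(\ref{cot}), the corresponding shift in the $b\to s$ penguin is
$-(s_h^2/c_h^2)\Delta X$, which is below $10^{-3}$ in magnitude. Finally,
Eq.~(\ref{id}) and the $\epsilon_K$ constraint eliminate $v_3M_B$ from the charm
amplitude. The new phase is
\begin{equation}
|\Delta\phi_2^M| \simeq 46~{\rm mrad}\left(\frac{10~{\rm TeV}}{M_A}\right)^2,
\end{equation}
to within 1 mrad, apart from the input errors and the slow running of
$\eta_1y_t^4$. An excess of tens of percent in $K\to\pi\nu\bar\nu$ must therefore
be accompanied by a charm mixing phase of tens of mrad, with no visible change in
the $b\to s$ penguin. If Eq.~(\ref{b2}) holds, the kaon rates are within 3\% of
their SM values.

\section{Conclusion}

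The residual symmetries of the $S_3$ model explain more than was found in
Ref.~\cite{mm13}. If $CP$ is broken softly, they leave one phase, which becomes the
phase of $V_{CKM}$ and does not enter $\bar\theta$ at tree level or at one loop.
All higher corrections are proportional to $K\sim10^{-12}$ or to $\lambda_7$. For a
small and radiatively stable $\lambda_7$, the quark sector of the model thus solves
the strong $CP$ problem without any new particle.

The same symmetries force a top--charm Higgs coupling of full strength. As a
result the second doublet must be heavier than 11 TeV, and heavier than 56 TeV
unless two unrelated amplitudes cancel. Such masses require a tuning of the light
Higgs mass, but they do not affect the protection of $\bar\theta$. The decay
$B_s\to\tau^+\mu^-$ is out of reach, and the model should instead be tested in
$K\to\pi\nu\bar\nu$, $\epsilon_K$, and $CP$ violation in charm mixing.

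\end{document}
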